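# Sharp stability for the Brezis–Nirenberg problem with any number of bubbles near the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kim and Wei proved a quantitative form of Struwe's decomposition for the Brezis–Nirenberg equation. They left open the case of several bubbles that may approach the boundary. We solve this case, with optimal rates, in every dimension $n\ge3$. When $n=3$ and the weak limit is zero, countably many values of $\lambda$ are excluded. We also remove the nondegeneracy assumption on the weak limit. In three cases our examples show that the rate previously stated for a single bubble is too strong.

## 1. Results

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a smooth bounded connected domain, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $0<\lambda<\lambda_1(\Omega)$, $p=\frac{n+2}{n-2}$ and $L=-\Delta-\lambda$. A *solution* is a function $u_0\ge0$ in $H^1_0(\Omega)$ with $Lu_0=u_0^p$. It is *nondegenerate* if $\mathcal K:=\ker(L-pu_0^{p-1})\subset H_0^1$ is trivial, as it is for $u_0=0$. Put
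$$\|u\|^2=\int_\Omega(|\nabla u|^2-\lambda u^2),\qquad \Gamma(u)=\|Lu-u_+^p\|_*,$$
where $\|\cdot\|_*$ is the dual norm.

Let $\alpha=\frac{n-2}2$ and $\mathsf a=(n(n-2))^{\alpha/2}$. Let $\mu=\lambda$ for $n\le5$ and $\mu=0$ for $n\ge6$. The bubbles and their projections are defined by
$$U_{\delta,\xi}=\mathsf a\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\alpha},\qquad (-\Delta-\mu)W_{\delta,\xi}=U_{\delta,\xi}^p,\quad W_{\delta,\xi}\in H^1_0(\Omega).$$
Given $(\delta_i,\xi_i)\in(0,\infty)\times\Omega$, $1\le i\le\nu$, we write $U_i$, $W_i$, $d_i=d(\xi_i)$ and, for $i\neq j$,
$$\kappa_i=\delta_i/d_i,\qquad r_{ij}^2=\delta_i^2+\delta_j^2+|\xi_i-\xi_j|^2,\qquad q_{ij}=(\delta_i\delta_j/r_{ij}^2)^\alpha .$$
Let $\mathcal V(u_0,\nu,\varepsilon)$ be the set of $u\in H^1_0(\Omega)$ for which some choice of parameters gives
$$\Big\|u-u_0-\sum_{i=1}^\nu W_i\Big\|+\max_i\kappa_i+\max_{i\ne j}q_{ij}\le\varepsilon .$$

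Struwe's theorem [S] (see [CKW, Theorem A]) says the following. A bounded nonnegative sequence with $\Gamma\to0$ has a subsequence lying in $\mathcal V(u_0,\nu,o(1))$, for some solution $u_0$ and some $\nu\ge0$. Along it, $\|u\|^2\to\|u_0\|^2+\nu\|\nabla U_{1,0}\|_2^2$.

### Previous results

On $\mathbb R^n$, the sharp quantitative forms of this theorem are due to Ciraolo–Figalli–Maggi [CFM], Figalli–Glaudo [FG] and Deng–Sun–Wei [DSW]. On domains, the best results are those of Chen–Kim–Wei [CKW], who assume that $u_0$ is nondegenerate.

- Their Theorem 1.1 gives sharp rates for all $\nu$ when the centres stay in a compact subset of $\Omega$. For $n=3$, $u_0=0$, $\nu\ge2$ it requires a sign condition on the Robin function.
- Their Theorem 1.3 concerns $\nu=1$ with an arbitrary centre. It states the rates $t$ (for $n=3$, or $n=4$ and $u_0=0$), $t^{\frac{n-2}{n-1}}$ (the other cases with $n=4,5$), $t|\log t|^{1/2}$ ($n=6$), and $t^{\frac{n+2}{2(n-1)}}$ ($n\ge7$).
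- Their Remark 1.4(1) states the case $\nu\ge2$ with arbitrary centres as an open problem.

More recently, Jin–Xiong–Zhou [JXZ] proved Łojasiewicz–Simon inequalities near several bubbles for $\lambda=0$, with centres at a fixed distance from $\partial\Omega$. Wei–Yan–Yang [WYY] treated one concentrating bubble on a nonzero background in hyperbolic space.

### New results

For small $t>0$, define $\zeta(t)$ by the following table.

| | $u_0=0$ | $u_0>0$ |
|---|---|---|
| $n=3$ | $t$ | $t^{1/2}$ |
| $n=4$ | $t^{2/3}/\lvert\log t\rvert$ | $t^{2/3}$ |
| $n=5$ | $t^{3/4}$ | $t^{3/4}$ |
| $n\ge6$ | $t^{\frac{n+2}{2(n-1)}}$ | $t^{\frac{n+2}{2(n-1)}}$ |

Let $G_\mu$ be the Dirichlet Green function of $-\Delta-\mu$, normalized by $G_\mu(x,y)\sim|x-y|^{2-n}$. For $n=3$ put
$$h_\lambda(x,y)=\frac{\cos(\sqrt\lambda|x-y|)}{|x-y|}-G_\lambda(x,y).$$
Call distinct points $x_1,\dots,x_k\in\Omega$ *resonant* if there are $\beta_1,\dots,\beta_k>0$ such that, for each $j$, the function
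$$-\beta_jh_\lambda(\cdot,x_j)+\sum_{l\ne j}\beta_lG_\lambda(\cdot,x_l)\tag{1.1}$$
vanishes at $x_j$ together with its gradient. Such configurations occur in the blow-up analysis of König–Laurain [KL]. Let $\Sigma$ be the set of $\lambda$ for which resonant points exist. This set is at most countable (Lemma 6).

Finally, let $v_z$, for small $z\in\mathcal K$, be the finite-dimensional family through $u_0$ constructed in Lemma 5. If $u_0$ is nondegenerate, then $v_z=u_0$.

**Theorem 1.** *Let $u_0$ be any solution and let $\nu\ge1$. If $n=3$ and $u_0=0$, assume $\lambda\notin\Sigma$. There are $\varepsilon,C>0$ such that every $u\in\mathcal V(u_0,\nu,\varepsilon)$ admits $z$ and parameters $(\delta_i,\xi_i)$ with*
$$\Big\|u-v_z-\sum_{i=1}^\nu W_i\Big\|+\Gamma(v_z)\le C\zeta(\Gamma(u)),$$
$$\max_i\kappa_i^{n-1}\le C\Gamma(u),\qquad \max_{i\ne j}q_{ij}\le C\Gamma(u)^{\frac{n-2}{n-1}}.$$

**Theorem 2 (optimality).** *For every $\Omega$, $\lambda$, $\nu\ge1$ and nondegenerate $u_0$, there is a sequence of nonnegative $u\in\mathcal V(u_0,\nu,o(1))$ such that, for some $c>0$,*
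$$\inf_{(\delta_i,\xi_i)\in(0,\infty)\times\Omega}\Big\|u-u_0-\sum_{i=1}^\nu W_{\delta_i,\xi_i}\Big\|\ge c\,\zeta(\Gamma(u))>0 .$$

**Corollary 3.** *Let $n\ge4$, or let $n=3$ and $\lambda\notin\Sigma$. Given $A>0$, let $\mathcal M$ be the set of sums of a solution and at most $A^2/\|\nabla U_{1,0}\|_2^2$ projected bubbles. There are $C,\theta>0$ such that*
$$\operatorname{dist}(u,\mathcal M)\le C\Gamma(u)^\theta\qquad\text{for all }u\ge0\text{ with }\|u\|\le A .$$
*If all solutions of norm at most $A$ are nondegenerate, one can take $\theta=\min\{n-2,\frac{n+2}2\}/(n-1)$.*

Our projection is the one used in [CKW, Theorem 1.3], except when $n=4,5$ and $u_0>0$. There it is the alternative from their Remark 1.4(3). Theorem 2 with $\nu=1$ therefore shows that the rates stated in their Theorem 1.3 fail in three cases: $n=3$ with $u_0>0$, $n=4$ with $u_0=0$, and $n=6$. The linear rates in their Remark 1.4(3) fail as well. These examples concentrate at the boundary and do not affect their Theorem 1.1.

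When $n=3$, $u_0=0$ and $\lambda\in\Sigma$, our proof still applies to centres in any closed subset of $\overline\Omega$ that contains no resonant configuration. This includes compact sets on which $h_\lambda(x,x)<0$, the condition in [CKW]. We do not determine the rate near resonant configurations.

**Method.** A weighted sum of the dilation equations shows that bubbles colliding with a dominant bubble exert a negligible force on it. The translation equations then lead to a system of point masses in a half-space. The total normal force on this system is strictly positive, so it cannot be in equilibrium.

Weighted dilation sums go back to Bahri [B]. The repulsive effect of the boundary is familiar from [R, BLR, DL]. The linear estimate follows the blow-up argument of [CKW], and the examples use a Lyapunov–Schmidt reduction as in [DSW, CKW].

## 2. Preliminaries

Put $s=\frac{2n}{n+2}$ and $\gamma=\frac n{n-2}=\frac{p+1}2$. We write $\|\cdot\|_r$ for the $L^r$ norm, so $\|\cdot\|_*\lesssim\|\cdot\|_s$. The notation $a\approx b$ means $a\lesssim b\lesssim a$. Let
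$$\omega(t)=t\ \ (n\le5),\qquad \omega(t)=t|\log t|^{2/3}\ \ (n=6),\qquad \omega(t)=t^{p/2}\ \ (n\ge7).$$
Set $Z_i^0=\delta_i\partial_{\delta_i}U_i$ and $Z_i^k=\delta_i\partial_{\xi_i^k}U_i$ for $1\le k\le n$. All of these are $O(U_i)$. We write $\mathsf U,\mathsf Z^k$ when $(\delta,\xi)=(1,0)$.

We use three known facts. First, the kernel of $-\Delta-p\mathsf U^{p-1}$ in $\dot H^1(\mathbb R^n)$ is spanned by the $\mathsf Z^k$ [R, BE]. Second, by [Z],
$$d(x)d(y)\lesssim G_\mu(x,y)\lesssim|x-y|^{2-n}\min\{1,d(y)/|x-y|\}.\tag{2.1}$$
Third, as $q_{ij}\to0$ ([B]; see also [DSW, Appendix A]),
$$p\int_{\mathbb R^n}U_i^{p-1}Z_i^0U_j=c_2\,q_{ij}\Big(1-\frac{2\delta_i^2}{r_{ij}^2}+o(1)\Big),\qquad c_2>0.\tag{2.2}$$

We also need the following bound. If $a,b>0$, $a+b=p+1$ and $a\neq b$, then
$$\int_{\mathbb R^n}\max(U_i,U_j)^a\min(U_i,U_j)^b\lesssim q_{ij}^{\min(b,\gamma)}.\tag{2.3}$$
If $a=b$, there is an extra factor $|\log q_{ij}|$. Indeed, both sides are conformally invariant, so we may take concentric bubbles of scales $e^{\pm\tau}$. Then $q_{ij}\approx e^{-2\alpha\tau}$, and the integral is comparable to $\int_0^\infty e^{-\alpha a|t-\tau|-\alpha b(t+\tau)}dt$.

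In particular, with $I(a,b)=\max(a,b)^{p-1}\min(a,b)$,
$$\int U_i^pU_j\lesssim q_{ij},\qquad \|I(U_i,U_j)\|_s\lesssim\omega(q_{ij}).\tag{2.4}$$

For a single bubble with $\kappa=\delta/d$ small, put $r=|x-\xi|$, $\psi=W-U$ and
$$\ell=\delta d\ \ (n=3),\qquad \ell=\delta^2|\log\kappa|\ \ (n=4),\qquad \ell=\delta^2\ \ (n\ge5).$$

**Lemma 4.**

(a) *We have $0<W\lesssim U\min\{1,d/r\}$ in $\Omega$, and $W\approx U$ for $r\le d/2$.*

(b) *On $B(\xi,d)$ we have $\psi=R+\eta$, where $|\nabla^k\eta|\lesssim_k\delta^\alpha d^{2-n-k}$ for $r\le d/2$. If $n\ge6$, then $R=0$. If $n\le5$, then $R$ is radial and*
$$LR=\lambda U,\qquad 0\le R\lesssim d^2U,\qquad -R'(r)\approx rU,\qquad \delta^\alpha R(\xi)\approx\ell .$$

(c) *In $\Omega$, $\ |\psi|\lesssim\min\{U,\ (\kappa^{n-2}+\ell)\delta^{-\alpha},\ U(\delta+r)/d\}$.*

(d) *Let $\kappa,d\to0$. Rescale by $x=x_0+d_0y$, where $x_0\in\partial\Omega$ and $d_0\approx d$. Suppose that, after rotations, the domains converge to $\{y_n>0\}$ and the centres converge to $y_*$. Let $\bar y_*$ be the reflection of $y_*$ in $\{y_n=0\}$. Then*
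$$\frac{W}{\mathsf a\delta^\alpha d_0^{2-n}}\to|y-y_*|^{2-n}-|y-\bar y_*|^{2-n},\qquad \frac{\eta}{\mathsf a\delta^\alpha d_0^{2-n}}\to-|y-\bar y_*|^{2-n}.$$
*The first limit holds in $C^1_{\rm loc}$ away from $y_*$, and the second in $C^1$ near $y_*$.*

*Proof.* (a) Green's formula and (2.1) give $0<W\lesssim U$, for all parameters. For $r\ge d$, split Green's formula at $|y-\xi|=r/2$ and use $d(y)\le d+|y-\xi|$. This gives $W\lesssim\delta^\alpha dr^{1-n}+\delta^{\alpha+2}r^{-n}$. The maximum principle gives $W\ge U-U|_{r=d}$ in $B(\xi,d)$.

(b) Let $(-\Delta-\mu)R=\mu U$ in $B(\xi,d)$, with zero boundary values. The Green function of this ball is at most $G_\mu$, so
$$0\le R(x)\lesssim\int_{B(\xi,d)}|x-y|^{2-n}U(y)\,dy\lesssim d^2U(x).$$
For $n\le5$ it follows that $-r^{n-1}R'=\lambda\int_0^r(U+R)t^{n-1}dt\approx r^nU$. Hence $R(r)\approx\int_r^dtU(t)\,dt$, which gives the value at $\xi$.

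The function $\eta=\psi-R$ solves $(-\Delta-\mu)\eta=0$, and $|\eta|\lesssim U$. The mean of $U$ over the ball is $O(\delta^\alpha d^{2-n})$, so interior estimates give the bounds on $\eta$.

(c) Use (a) for $r\ge d/2$. For $r\le d/2$, use (b) and $R\lesssim\delta^\alpha d(\delta+r)^{3-n}$.

(d) The normalized $W$ vanishes on the boundary and is bounded by a multiple of the fundamental solution. It solves an equation with operator $-\Delta-\mu d_0^2$, whose source concentrates at $y_*$ with mass tending to $(n-2)|\mathbb S^{n-1}|$. By elliptic estimates up to the boundary and the maximum principle, it converges to the Green function of the half-space. The limit of $\eta=W-U-R$ then follows from (b). ∎

The next construction is standard; see [Br, FS, JXZ]. Let $\Pi$ be the $L^2$ projection onto $\mathcal K$. If $u_0=0$, set $v_0=0$.

**Lemma 5.** *Let $u_0>0$. For small $z\in\mathcal K$ there are functions $v_z$, analytic in $z$ with values in $C^1(\overline\Omega)$, such that*
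$$v_0=u_0,\qquad \Pi(v_z-u_0)=z,\qquad Lv_z-v_z^p\in\mathcal K.$$
*They are bounded in $C^2(\overline\Omega)$, and $v_z(x)\approx d(x)$.*

*Proof.* Let $Y=W^{2,r}\cap H^1_0$ with $r>n$. Hopf's lemma gives $u_0\approx d(x)$, so $|w|/u_0\lesssim\|w\|_Y$. Hence $w\mapsto u_0^p(1+w/u_0)^p$ is analytic from a neighbourhood of $0\in Y$ into $L^r$. Apply the analytic implicit function theorem to the system $(1-\Pi)(Lv-v^p)=0$, $\Pi(v-u_0)=z$. Schauder estimates give the $C^2$ bound. ∎

**Lemma 6.** *The set $\Sigma$ is at most countable.*

*Proof.* Fix $k$ and put
$$F(\lambda,x,\beta)=\sum_j\beta_j^2h_\lambda(x_j,x_j)-\sum_{j\ne l}\beta_j\beta_lG_\lambda(x_j,x_l).$$
The function $h_\lambda(x,y)$ extends holomorphically in $\lambda$. It therefore solves the elliptic equation $(\Delta_x+\Delta_y+\Delta_\lambda+2\lambda)h=0$, so $F$ is real analytic.

Resonance means $\nabla_{x,\beta}F=0$, which implies $F=0$ by homogeneity in $\beta$. The resolvent identity gives
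$$\partial_\lambda F=-\frac1{4\pi}\int_\Omega\Big(\sum_j\beta_jG_\lambda(\cdot,x_j)\Big)^2<0.$$
So $\{F=0\}$ is locally the graph of an analytic function $\lambda(x,\beta)$, and resonant configurations are its critical points. By Łojasiewicz's gradient inequality [Ł], all critical points near a given one have the same value. Countably many such neighbourhoods suffice. ∎

## 3. A first estimate

To prove Theorem 1, it suffices to take any sequence $u\in\mathcal V(u_0,\nu,o(1))$ and prove the estimates along a subsequence. We suppress the sequence index and pass to subsequences freely. Constants do not depend on that index.

We first choose $z\to0$ and adjust the parameters so that, with $v=v_z$, $\sigma=v+\sum W_i$ and $\rho=u-\sigma$,
$$\Pi\rho=0,\qquad \int U_i^{p-1}Z_i^k\rho=0\quad\text{for all }i,k.\tag{3.1}$$
To do this, replace $(\delta_i,\xi_i)$ by $(\delta_ie^{t_i},\xi_i+\delta_iy_i)$. As functions of $(z,t,y)$ near $0$, the left sides of (3.1) converge uniformly to $-z$ and
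$$\int U_{e^{t_i},y_i}^{p-1}Z^k_{e^{t_i},y_i}\,(\mathsf U-U_{e^{t_i},y_i}).$$
This limit map has a nondegenerate zero at the origin. Degree theory gives zeros tending to the origin, and so $\|\rho\|\to0$.

Write $f=Lu-u_+^p$, $\Gamma=\|f\|_*$, $g=Lv-v^p\in\mathcal K$, $W_0=v$, and
$$\kappa=\max\kappa_i,\qquad m_i=\kappa_i^\alpha,\qquad m=\kappa^\alpha,\qquad b_i=\delta_i^\alpha v(\xi_i),$$
$$T=m^2+\max q_{ij}+\max(\ell_i+b_i),\qquad X=\|\rho\|+\|g\|_* .$$
Sums run over $1\le i\le\nu$ unless stated otherwise. The equation for $\rho$ is
$$L\rho-V\rho+g=f+E,\qquad E=\sigma^p-v^p-\sum U_i^p+(\lambda-\mu)\sum W_i,\tag{3.2}$$
where $V=p\int_0^1(\sigma+t\rho)_+^{p-1}dt$. By Lemma 4(c) and (2.3),
$$\Big\|V-pu_0^{p-1}-p\sum U_i^{p-1}\Big\|_{n/2}\to0.\tag{3.3}$$

**Lemma 7.** *Suppose $V$ satisfies (3.3). For all $\phi\in H_0^1$ satisfying the conditions (3.1), all $g'\in\mathcal K$ and all $t_{ik}\in\mathbb R$,*
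$$\|\phi\|+\|g'\|_*+\sum|t_{ik}|\lesssim\Big\|L\phi-V\phi+g'-\sum t_{ik}U_i^{p-1}Z_i^k\Big\|_* .$$

*Proof.* Suppose the left side equals $1$ and the right side tends to $0$. The weak limits in $\Omega$ satisfy $(L-pu_0^{p-1})\phi_0+g_0'=0$. Testing with $g_0'$ gives $g_0'=0$, and then $\Pi\phi_0=0$ gives $\phi_0=0$.

Next rescale $\phi$ to $\delta_i^\alpha\phi(\xi_i+\delta_iy)$. The other rescaled profiles tend to zero in $L^r_{\rm loc}$ for all $r<p+1$. So the weak limit $\phi_i$ solves
$$(-\Delta-p\mathsf U^{p-1})\phi_i=\sum_k(\lim t_{ik})\,\mathsf U^{p-1}\mathsf Z^k.$$
Testing with $\mathsf Z^k$ gives $t_{ik}\to0$. Then (3.1) gives $\phi_i=0$.

By (3.3), $\int V\phi^2\to0$. Testing the equation with $\phi$ now gives $\|\phi\|\to0$, a contradiction. ∎

Let $M_1\ge M_2$ be the two largest of the numbers $a_0,\dots,a_\nu\ge0$. Taylor expansion at the largest one gives
$$\begin{gathered}0\le\Big(\sum_{j\ge0} a_j\Big)^p-\sum_{j\ge0} a_j^p\lesssim M_1^{p-1}M_2,\\ a_i\Big|\Big(\sum_{j\ge0} a_j\Big)^p-\sum_{j\ge0} a_j^p-pa_i^{p-1}\sum_{j\ge0,\,j\ne i}a_j\Big|\lesssim M_1^{p-1}M_2^2+M_1M_2^p.\end{gathered}\tag{3.4}$$

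**Lemma 8.** *Let $\Theta=\sum_{j\ne l}U_jU_l+\sum_j(U_j|\psi_j|+vW_j)$. Then*
$$\Big\|\sigma^p-\sum_{j\ge0}W_j^p\Big\|_s+\sum\|U_j^{p-1}\psi_j\|_s+\|E\|_s\lesssim\omega(T),\qquad \int_\Omega\Theta^\gamma\lesssim T^\gamma|\log T|.$$

*Proof.* By Lemma 4(c) and scaling, the terms containing $\psi_j$ are bounded by
$$\|\mathsf U^{p-1}\min(\mathsf U,T)\|_s\lesssim\omega(T),\qquad \int(\mathsf U\min(\mathsf U,T))^\gamma\lesssim T^\gamma|\log T|.$$
The terms containing two bubbles are covered by (2.3), (2.4) and (3.4).

Lemmas 4(a) and 5 give
$$vW_j\lesssim v(\xi_j)U_j.\tag{3.5}$$
Hence $\int(vW_j)^\gamma\lesssim b_j^\gamma|\log\delta_j|\lesssim T^\gamma|\log T|$, because $b_j\lesssim\delta_j^\alpha$. We bound $\|I(v,W_j)\|_s$ in three cases.

- For $n\le5$, it is at most $Cv(\xi_j)\|U_j^{p-1}+U_j\|_s\lesssim b_j$.
- For $n=6$, it is at most $C\|U_j\|_s\lesssim\omega(\delta_j^2)$.
- For $n\ge7$, it is at most $\|(vW_j)^{p/2}\|_s\lesssim\delta_j^{(n+2)/4}|\log\delta_j|\lesssim\delta_j^p=\omega(\delta_j^2)$.

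Finally, $|W_j^p-U_j^p|\lesssim U_j^{p-1}|\psi_j|$, and $\|W_j\|_s\lesssim\omega(\delta_j^2)$ for $n\ge6$. ∎

It follows from (3.2) and Lemmas 7 and 8 that $\Gamma\to0$ and
$$X\lesssim\Gamma+\|E\|_s\lesssim\Gamma+\omega(T).\tag{3.6}$$

## 4. The balancing equations

Say that $i$ and $j$ *collide* if $|\xi_i-\xi_j|/d_i\to0$. This is an equivalence relation. Let $\mathcal C(i)$ be the class of $i$. Distinct colliding indices satisfy
$$d_j/d_i\to1,\qquad m_im_j=o(q_{ij}).\tag{4.1}$$
Along a subsequence, there is $c_*\in(0,\frac14)$ such that $|\xi_i-\xi_l|\ge4c_*\max(d_i,d_l)$ whenever $l\notin\mathcal C(i)$.

Put $B_i=B(\xi_i,2c_*d_i)$ and $B_i'=B(\xi_i,c_*d_i)$. Let $\chi_i$ be a standard radial cutoff, equal to $1$ on $B_i'$ and supported in $B_i$. For $l\notin\mathcal C(i)$, interior estimates give
$$q_{il}\lesssim m_im_l,\qquad U_l+d_i^k|\nabla^kW_l|\lesssim q_{il}\delta_i^{-\alpha}\quad\text{on }B_i\quad(0\le k\le2).\tag{4.2}$$

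Define
$$F_i=\sum_{l\notin\mathcal C(i)}W_l,\qquad \Phi_i=v+\eta_i+F_i.$$
On $B_i$ we then have
$$\sigma-U_i=\Phi_i+R_i+\sum_{j\in\mathcal C(i)\setminus i}W_j,\qquad |\nabla^k\Phi_i|\lesssim T\delta_i^{-\alpha}d_i^{-k}\quad(0\le k\le2).\tag{4.3}$$

Let $c_1=\int\mathsf U^p$ and $c_0=p\int\mathsf U^{p-1}\mathsf Z^0=\alpha c_1$. Put
$$\Lambda_i=\int\chi_iZ_i^0\big(pU_i^{p-1}R_i+(\lambda-\mu)U_i\big),\qquad D_i=c_0\delta_i^\alpha\Phi_i(\xi_i)+\Lambda_i .$$
We claim that $\Lambda_i\approx\ell_i$.

- For $n\ge6$, $\Lambda_i/\delta_i^2\to\lambda\int\mathsf U\mathsf Z^0=\lambda\int\mathsf U^2$.
- For $n=5$, the functions $\delta_i^{\alpha-2}R_i(\xi_i+\delta_iy)$ are $O((1+|y|)^{-1})$ and converge to $\lambda(-\Delta)^{-1}\mathsf U$. Since $-\Delta\mathsf Z^0=p\mathsf U^{p-1}\mathsf Z^0$, we get the same limit.
- For $n=3,4$, the bound on $R_i'$ gives $\Lambda_i=c_0\delta_i^\alpha R_i(\xi_i)+O(\delta_i^2)$, and $\delta_i^2=o(\ell_i)$.

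Since $F_i\ge0$, it follows that
$$D_i\ge c(\ell_i+b_i)-Cm_i^2.\tag{4.4}$$

For $n\in\{3,4,6\}$ put $H_i=\Phi_i+R_i+\frac{\lambda-\mu}2$. The same computations give
$$D_i=c_0\delta_i^\alpha H_i(\xi_i)+\begin{cases}O(\delta_i^2),&n=3,4,\\ O(\delta_i^2\kappa_i^2),&n=6.\end{cases}\tag{4.5}$$
By (4.3) and Lemma 4(b), for $\xi_i+\delta_iy\in B_i$,
$$\delta_i^\alpha|H_i(\xi_i+\delta_iy)-H_i(\xi_i)|\lesssim T\kappa_i|y|+\mu\delta_i^2\int_0^{|y|}t\,\mathsf U(t)\,dt.\tag{4.6}$$

Finally, define the error terms
$$N_i=u_+^p-v^p-\sum U_j^p-pU_i^{p-1}(u-U_i),$$
$$\mathcal E_i=\int_{B_i}U_i|N_i|+T^\gamma|\log T|+T^{\gamma/2}X,\qquad \mathcal R=T^\gamma|\log T|+T^2 .$$

**Lemma 9.** *We have $\mathcal E_i\lesssim\mathcal R+X^2$. Moreover,*
$$-\langle f,\chi_iZ_i^0\rangle=D_i+c_2\sum_{j\in\mathcal C(i)\setminus i}q_{ij}\Big(1-\frac{2\delta_i^2}{r_{ij}^2}+o(1)\Big)+O(\mathcal E_i+m_iX),\tag{4.7}$$
*and, for $1\le k\le n$,*
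$$-\langle f,\chi_iZ_i^k\rangle=c_1\delta_i^{\alpha+1}\partial_k\Phi_i(\xi_i)+O\Big(\mathcal E_i+\sum_{j\in\mathcal C(i)\setminus i}q_{ij}\Big).\tag{4.8}$$

*Proof.* Let $\varphi=\chi_iZ_i^k$ with $0\le k\le n$. Integration by parts gives
$$-\langle f,\varphi\rangle=\int\varphi\Big(pU_i^{p-1}(\sigma-U_i)+(\lambda-\mu)\sum W_j+N_i-g\Big)+\int\rho\big([\Delta,\chi_i]Z_i^k+\lambda\varphi\big).$$

*The terms with $\rho$ and $g$.* The commutator has $L^s$ norm $O(m_i)$ for $k=0$, and $O(m_i\kappa_i)=O(T^{\gamma/2})$ for $k\ge1$. For $k=0$, $\|\varphi\|_s$ is $O(m_i)$ if $n\le5$ and $O(\omega(\ell_i))$ if $n\ge6$. For $k\ge1$, it is $O(\delta_i^{3/2})$ if $n=3$ and $O(\ell_i)$ if $n\ge4$. All norms on $\mathcal K$ are equivalent. So these terms are $O(T^{\gamma/2}X)$, with an additional $O(m_iX)$ when $k=0$.

*The main term.* Insert (4.3) and expand $\Phi_i$ at $\xi_i$. By parity, $\Phi_i$ contributes $c_0\delta_i^\alpha\Phi_i(\xi_i)$ for $k=0$ and $c_1\delta_i^{\alpha+1}\partial_k\Phi_i(\xi_i)$ for $k\ge1$. The error is $O(T\kappa_i^2|\log\kappa_i|)=O(T^\gamma|\log T|)$. The radial terms $R_i$ and $(\lambda-\mu)U_i$ contribute $\Lambda_i$ for $k=0$, and nothing for $k\ge1$.

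A colliding $W_j$ contributes $O(q_{ij})$, by (2.4). For $k=0$ we need its leading term. Fix a small $\epsilon>0$. In $B(\xi_i,\epsilon d_i)$, Lemma 4(c) eventually gives $|\psi_j|\lesssim\epsilon U_j$. The integral of $U_i^pU_j$ outside this ball is at most $C_\epsilon m_i^pm_j=o(q_{ij})$. So (2.2) gives the leading term.

*The remaining terms with $\lambda-\mu$.* These occur only for $n\ge6$. They are $O(T^\gamma)$, since for $j\ne i$
$$\int_{B_i}U_i|\psi_i|\lesssim\delta_i^2\kappa_i^{n-4},\qquad \int U_iU_j\lesssim(\delta_i\delta_j)^\alpha r_{ij}^{4-n}=\delta_i\delta_jq_{ij}^{\frac{n-4}{n-2}}.$$
This proves (4.7) and (4.8).

*The bound on $\mathcal E_i$.* Write $N_i=N'+N''$, with $N''=u_+^p-\sigma^p-pU_i^{p-1}\rho$. On $B_i$ we have $U_i\approx W_i\le\sigma$, and therefore
$$U_i|N''|\lesssim\big(W_i(\sigma^{p-1}-W_i^{p-1})+U_i^{p-1}|\psi_i|\big)|\rho|+\sigma^{p-1}\rho^2+|\rho|^{p+1}.$$
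Also $W_i(\sigma^{p-1}-W_i^{p-1})\le\sigma^p-\sum_{j\ge0}W_j^p$. By Lemma 8, the integral of $U_i|N''|$ is $O(\omega(T)X+X^2)$. This is admissible because $\omega(T)^2\lesssim\mathcal R$.

For $N'$, apply (3.4) to $W_0,\dots,W_\nu$, and then replace each $W_j$, $j\ge1$, by $U_j$. This gives
$$U_i|N'|\lesssim M_1^{p-1}M_2^2+M_1M_2^p+U_i^{p-1}|\psi_i|\big(|\psi_i|+\sigma-W_i\big)+U_i\sum_{j\ne i}U_j^{p-1}|\psi_j|.$$

If $n\ge4$, then $\gamma\le\min(2,p)$ and $U_j^{p-2}|\psi_j|\lesssim(U_j|\psi_j|)^{\gamma-1}$. So the right side is $O(\Theta^\gamma)$, and Lemma 8 applies.

If $n=3$, the right side is at most a constant times
$$\sum_{j\ne l}U_j^4U_l^2+\sum_j\big(U_j^4\psi_j^2+W_j^4v^2+v^4W_j^2\big).$$
Its integral is $O(T^2)$, by (2.3), Lemma 4(c) and (3.5). ∎

For a class $\mathcal C$, let $Q_{\mathcal C}$ be the largest $q_{ij}$ with $i\ne j$ in $\mathcal C$, or $0$ if $\mathcal C$ is a singleton. Let $Q'=\max_{\mathcal C}Q_{\mathcal C}$.

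**Lemma 10.** *Label a class as $\mathcal C=\{1,\dots,k\}$, with $\delta_1\ge\dots\ge\delta_k$. Then*
$$Q_{\mathcal C}\lesssim\Gamma+\sum_{j=2}^k(\mathcal E_j+m_jX).\tag{4.9}$$
*Moreover,*
$$Q'+\max|D_i|\lesssim\Gamma+\mathcal R+mX,\qquad T\lesssim\kappa^{n-2}+\Gamma.\tag{4.10}$$

*Proof.* Multiply equation (4.7) for the index $j$ by $j-1$, and sum over $\mathcal C$. The equation for $j=1$ is not used. For $i<j$ we have $\delta_j^2/r_{ij}^2\to0$. So the coefficient of $c_2q_{ij}$ in the sum is at least
$$(j-1)-(i-1)-o(1)\ge\tfrac12.$$
For $j\ge2$, (4.4) and (4.1) give $D_j\ge-Cm_1m_j=-o(q_{1j})$. This proves (4.9).

By (3.6), $\mathcal E_i\lesssim\mathcal R+\Gamma^2$. So (4.9) and (4.7) give the first bound in (4.10). By (3.6) again, its right side is $O(\Gamma)+o(T)$. Now (4.2) and (4.4) give $T\lesssim m^2+\Gamma+o(T)$. ∎

## 5. The force from the boundary

**Proposition 11.** *Under the assumptions of Theorem 1, $\kappa^{n-1}\lesssim\Gamma$.*

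*Proof.* Suppose that $\Gamma=o(\kappa^{n-1})$ along a subsequence. Then (4.10) and (3.6) give
$$T\approx m^2=\kappa^{n-2},\qquad X\lesssim\omega(m^2)=o(m).$$
We may assume that each ratio $\kappa_i/\kappa$ converges. Call $i$ *dominant* if the limit is positive.

Let $\mathcal C$ be a class containing a dominant index, labelled as in Lemma 10. Then $1$ is dominant. For $j\ge2$, (4.1) gives $mm_j=o(q_{1j})=o(m^2)$. Hence $1$ is the only dominant index in $\mathcal C$, and
$$m_jX=o(Q_{\mathcal C})\qquad(j\ge2).\tag{5.1}$$

**Step 1: $\mathcal E_j=o(\kappa^{n-1})$ for all $j\in\mathcal C$.** For $n\ge4$ this follows from $\mathcal R\lesssim\kappa^n|\log\kappa|$.

Let $n=3$. Then $T\approx\kappa$ and $X\lesssim\kappa$, and (4.10) gives $Q'+\max|D_i|=o(\kappa)$. Put
$$B=\bigcup_{l\in\mathcal C}B_l,\qquad e=md_1^{-1/2},\qquad S=\sum_{l\in\mathcal C}U_l,\qquad \Psi=\sigma-S=v+F_1+\sum_{l\in\mathcal C}\psi_l .$$
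On $B$, the function $v$ is $O(e)$ because $b_1\lesssim\kappa$. The functions $U_l$ with $l\notin\mathcal C$ are $O(e)$ by (4.2). For $l\in\mathcal C$, Lemma 4(c) gives $|\psi_l|\lesssim m_ld_1^{-1/2}$. Thus, for $l\in\mathcal C$,
$$\kappa^{-1}\delta_l^{1/2}\,|\Psi\mathbf 1_B|(\xi_l+\delta_ly)\lesssim m_l/m .$$
For $l\ge2$ the left side tends to $0$ uniformly. For $l=1$ it tends to $0$ pointwise, by (4.5), (4.6) and the identity $\Psi=H_1+\sum_{l\in\mathcal C\setminus1}\psi_l$. Dominated convergence gives
$$\|U_l^4\Psi\|_{L^s(B)}+\|U_l^2\Psi\|_{L^2(B)}=o(\kappa)\qquad(l\in\mathcal C).$$

In the rest of this step, sums run over $\mathcal C$. On $B$,
$$|E|\lesssim\sum_{l\ne l'}U_l^4U_{l'}+\sum_lU_l^4|\Psi|+e^5.$$
Hence $\|E\|_{L^s(B)}=o(\kappa)$. Divide (3.2) by $\kappa$ and rescale at a bubble $l\in\mathcal C$. As in Lemma 7, the rescaled $\rho/\kappa$ tends weakly to $0$. Therefore $\int U_l^4\rho^2=o(\kappa^2)$.

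Put $w=\Psi+\rho$. Then $u_+^5=S^5+5S^4w+O(S^3w^2+|w|^5)$. Together with (3.4), this gives on $B_j$
$$U_j|N_j|\lesssim\sum_{l\ne l'}U_l^4U_{l'}^2+\sum_lU_l^4w^2+U_j(|\rho|^5+e^5).$$
The integral of the right side is $O(Q'^2)+o(\kappa^2)+O(\kappa^3)=o(\kappa^2)$. The other terms of $\mathcal E_j$ are $O(\kappa^{5/2})$. This completes Step 1.

By (4.9), (5.1) and Step 1, $Q_{\mathcal C}=o(\kappa^{n-1})$. Equation (4.8) now gives
$$\delta_j^{\alpha+1}\nabla\Phi_j(\xi_j)=o(\kappa^{n-1})\qquad\text{for every dominant }j.\tag{5.2}$$

**Step 2: the limiting system.** Fix a dominant index $i$, and put $d=d_i$, $\delta=\delta_i$. Let $\mathcal J$ be the set of dominant $j$ for which $|\xi_j-\xi_i|^2/(d_jd)$ stays bounded. We may assume that this ratio tends to infinity for the other dominant indices.

For $j\in\mathcal J$ we have $d_j\approx d$, $|\xi_j-\xi_i|\lesssim d$, and $(\delta_j/\delta)^\alpha\to\beta_j\in(0,\infty)$. No two indices in $\mathcal J$ collide.

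Let $j\in\mathcal J$ and $l\notin\mathcal J\cup\mathcal C(j)$. Either $m_l=o(m)$, or $|\xi_j-\xi_l|^2/(d_jd_l)\to\infty$. In both cases $q_{jl}=o(m^2)$. By (4.2), $W_l$ makes no contribution to the limits below.

*Case $d\to0$.* Rescale by $d$ at the boundary point nearest to $\xi_i$. The centres with indices in $\mathcal J$ converge to distinct points $y_j$ of the half-space.

Divide all functions by $\mathsf a\delta^\alpha d^{2-n}$. Since $b_i\lesssim m^2$, the normalized $v$ converges in $C^1_{\rm loc}$ to $Ay_n$, with $0\le A<\infty$. By Lemma 4(d), the $n$-th component of (5.2) becomes
$$\frac A{n-2}+\sum_{l\in\mathcal J}\beta_l\frac{y_{j,n}+y_{l,n}}{|y_j-\bar y_l|^n}-\sum_{l\in\mathcal J\setminus j}\beta_l\frac{y_{j,n}-y_{l,n}}{|y_j-y_l|^n}=0\qquad(j\in\mathcal J).$$
Multiply by $\beta_j$ and sum over $j$. The last terms cancel by antisymmetry. What remains is strictly positive, a contradiction.

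*Case $d\gtrsim1$.* Now $\kappa\approx\delta$. The bound $\ell_i+b_i\lesssim\delta^{n-2}$ forces $n=3$ and $u_0=0$. The centres with indices in $\mathcal J$ converge to distinct points $x_j\in\Omega$.

By Green's formula, $W_j/(\mathsf a\delta_j^{1/2})\to G_\lambda(\cdot,x_j)$ in $C^1_{\rm loc}$ away from $x_j$. With the same normalization, Lemma 4(b) shows that near $x_j$ we have $\eta_j\to\eta_\infty$ in $C^1$, and $R_j\to R_\infty$ uniformly, with $R_\infty$ radial. These limits satisfy
$$\eta_\infty+R_\infty=-h_\lambda(\cdot,x_j)+\frac{\cos(\sqrt\lambda r)-1}r,\qquad r=|x-x_j|.$$
Hence $(\eta_\infty+R_\infty)(x_j)=-h_\lambda(x_j,x_j)$. Also $\eta_\infty+h_\lambda(\cdot,x_j)$ is radial and $C^1$, so its gradient vanishes at $x_j$.

By (4.5) and $D_j=o(\kappa)$, the function (1.1) vanishes at $x_j$. By (5.2), so does its gradient. The points $x_j$ are therefore resonant, which contradicts $\lambda\notin\Sigma$. ∎

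## 6. Proofs of Theorem 1 and Corollary 3

Proposition 11 and (4.10) give
$$\kappa\lesssim\Gamma^{\frac1{n-1}},\qquad T\lesssim\Gamma^{\frac{n-2}{n-1}}.\tag{6.1}$$
This proves the parameter estimates in Theorem 1. Together with (3.6), it proves $X\lesssim\zeta(\Gamma)$ for $n=5$, for $n\ge7$, and for $n=3,4$ with $u_0>0$. In the remaining cases we use the smallness of $D_i$ to improve the bound on $E$.

**The cases $n=3,4$ with $u_0=0$.** Outside $\bigcup B_i'$ we have $|E|\lesssim\sum U_j^p$, and the $L^s$ norm of this there is $O(m^p)$.

Given $x\in B_i'$, choose $j\in\mathcal C(i)$ with $U_j(x)$ maximal. Then $x\in B_j$ and $|H_j(x)|\lesssim U_j(x)+md_j^{-\alpha}$. By (4.3), at $x$,
$$|E|\lesssim U_j^{p-1}|H_j|+\sum_{l\in\mathcal C(j)\setminus j}U_j^{p-1}U_l+(md_j^{-\alpha})^p .$$
Using (2.4), (4.5) and (4.6), we obtain
$$\|E\|_s\lesssim m^p+Q'+\max|D_j|+\max\delta_j^2+T\kappa|\log\kappa|^{n-3}.$$
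Insert (4.10) and absorb the term $mX$ in (3.6). By (6.1), this gives $X\lesssim\Gamma$ for $n=3$. For $n=4$ it gives $X\lesssim\Gamma|\log\Gamma|+\max\delta_j^2$, and
$$\delta_j^2=\ell_j/|\log\kappa_j|\lesssim\Gamma^{2/3}/|\log\Gamma|.$$

**The case $n=6$.** Here $T^{3/2}|\log T|\lesssim\Gamma$ by (6.1). Put $x_j=\delta_j^2|H_j(\xi_j)|$. Then (3.6), (4.5) and (4.10) give $Q'+x_j\lesssim\Gamma$.

By Lemma 4(a), $\|W_l\|_{L^s(\Omega\setminus B_l')}\lesssim\delta_l^2$. Outside $\bigcup B_i'$ we have $|E|\lesssim\sum(U_l^2+W_l)$, so the $L^s$ norm of $E$ there is $O(T)$.

On $B_i'$, with $\mathcal C=\mathcal C(i)$ and $F=F_i$, we have the identity
$$\begin{aligned}E={}&\sum_{j\ne l\in\mathcal C}W_jW_l+2\sum_{j\in\mathcal C}U_jH_j\\&+\sum_{j\in\mathcal C}\psi_j(\psi_j+2v+2F+\lambda)+F(F+2v+\lambda)-\sum_{l\notin\mathcal C}U_l^2 .\end{aligned}$$
The first sum has norm $O(\omega(Q'))$. In the second line, the functions $\psi_j$, $F$ and $U_l$ are $O(md_i^{-2})$. The $L^s(B_i')$ norms of $\psi_j$ and $F$ are $O(\max\delta_l^2)$. So the second line has norm $O(T)$.

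By (4.6),
$$\|U_jH_j\|_{L^s(B_j)}\lesssim T+x_j|\log\kappa_j|^{2/3}.$$
The definition of $H_j$ gives $x_j\lesssim\delta_j^2+m_jm\lesssim\kappa_j^2$. So the last term is $O(\omega(x_j))$. Therefore $X\lesssim T+\omega(\Gamma)\lesssim\Gamma^{4/5}$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 3.** Suppose the first assertion fails. Then there are $u_k\ge0$ with $\|u_k\|\le A$ and $\operatorname{dist}(u_k,\mathcal M)>k\Gamma(u_k)^{1/k}$. Since $0\in\mathcal M$, we have $\Gamma(u_k)\to0$.

Struwe's theorem gives $u_0$ and $\nu$ along a subsequence. If $\nu\ge1$, apply Theorem 1. If $\nu=0$, apply (3.6) with $E=0$. In both cases $X\lesssim\Gamma^{\theta_n}$, where $\theta_n=\min\{n-2,\frac{n+2}2\}/(n-1)$.

The map $z\mapsto Lv_z-v_z^p$ is analytic between finite-dimensional spaces and vanishes at $0$. Łojasiewicz's distance inequality [Ł] gives a zero $z'$ with $|z-z'|\lesssim\Gamma(v_z)^{\theta'}$, for a fixed $\theta'\in(0,1]$. Then $v_{z'}$ is a solution, so $\operatorname{dist}(u_k,\mathcal M)\lesssim\Gamma(u_k)^{\theta_n\theta'}$. This is a contradiction.

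In the nondegenerate case, the same argument applies with $\theta_n$ in place of $1/k$ and with $v_z=u_0$. ∎

## 7. Proof of Theorem 2

Now $\mathcal K=\{0\}$ and $v=u_0$. In Steps 1–3 we exclude the case $n=3$, $u_0=0$.

**Step 1: one bubble with $\Gamma\lesssim\kappa^{n-1}$.** Let $\sigma=u_0+W_{\delta,\xi}$, with $\kappa$ small. Apply Lemma 7 with $V=p\sigma^{p-1}$, the Fredholm alternative, and the contraction principle. We obtain $\rho$ satisfying (3.1), with $\|\rho\|\lesssim\omega(T)$, such that $u=\sigma+\rho$ solves
$$Lu-u_+^p=\sum_{k=0}^nt_kU^{p-1}Z^k .$$
The numbers $t_k$ depend continuously on $\delta$. By parity, $\langle f,\chi Z^k\rangle=t_k\int\chi U^{p-1}(Z^k)^2$, and this integral is comparable to $1$.

Take a sequence $\xi\to\partial\Omega$. For any choice of scales with $\kappa\to0$, (4.7) and Lemma 4(d) give
$$-t_0\int\chi U^{p-1}(Z^0)^2=c_0b+\Lambda-c_0\mathsf a\,2^{2-n}\kappa^{n-2}+o(T),\qquad\Lambda\approx\ell.\tag{7.1}$$

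The ratio $(\ell+b)/\kappa^{n-2}$ tends to $0$ if we take $\kappa=1/|\log d|$. For fixed $\xi$, it tends to infinity as $\delta\to0$. So $t_0$ changes sign, and we can choose $\delta$ with $\kappa\le1/|\log d|$ and $t_0=0$. Then (7.1) gives
$$d\to0,\qquad\kappa\to0,\qquad\ell+b\approx\kappa^{n-2}.\tag{7.2}$$
By (4.8) and (4.3), $\Gamma(u)\lesssim T\kappa+\mathcal R\lesssim\kappa^{n-1}$.

Testing with $u_-$ gives $\|u_-\|\le\Gamma(u)$, and hence $\Gamma(u_+)\le2\Gamma(u)$. Put $u^{(1)}=u_+$.

**Step 2: a lower bound for the residual of $u_0+W$.** We claim that, for any parameters satisfying (7.2), there are test functions $\phi$ with
$$\|\phi\|\lesssim1,\qquad\|\phi\|_\infty\lesssim\delta^{-\alpha},\qquad\Big|\int E\phi\Big|\gtrsim\zeta(\kappa^{n-1}).\tag{7.3}$$

*Case $n\ge6$.* Here $b=o(\delta^2)$, so $\delta^2\approx\kappa^{n-2}$. Put $M=\mathsf a\delta^\alpha d^{2-n}$. Then $M^{1-p}\approx\kappa^{n-6}$ is bounded. In the coordinates of Lemma 4(d), with $d_0=d$, we have $u_0/M\to0$ and, along a subsequence,
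$$E/M^p\to G^p-|y-y_*|^{-n-2}+c'G.$$
Here $G$ is the half-space Green function with pole $y_*$, and $c'\ge0$. The limit is negative near the boundary point $0$. Take $\phi=d^{-\alpha}\phi_0(y)$, where $\phi_0$ is a bump supported in that region. Then $|\int E\phi|\gtrsim\kappa^{(n+2)/2}$.

*Case $n\le5$, $u_0>0$.* The bound $b\lesssim\kappa^{n-2}$ means $d^2\lesssim\kappa^{2(n-2)/n}$. For each $n=3,4,5$ this implies $\ell=o(\kappa^{n-2})$. Hence $\delta^\alpha d\approx b\approx\kappa^{n-2}$.

Fix a bump $0\le\phi\in C_c^\infty(\Omega)$. On its support, (2.1) gives $W\gtrsim\delta^\alpha d$, while $U^p\lesssim\delta^{\alpha+2}$. So on that support
$$E\ge pu_0^{p-1}W-U^p\gtrsim\kappa^{n-2}.$$

*Case $n=4,5$, $u_0=0$.* Now $\delta^2\approx\zeta(\kappa^{n-1})$ and $E=W^p-U^p$. Put $\tilde\psi(y)=\delta^\alpha\psi(\xi+\delta y)$. By Lemma 4, for $1\le|y|\le2$,
$$|\tilde\psi|\lesssim T,\qquad -y\cdot\nabla\tilde\psi\ge c\delta^2-C\kappa^{n-1}\gtrsim\delta^2.$$
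Let $\chi_0\ge0$ be a bump supported in this annulus. Take $\phi(\xi+\delta y)=\delta^{-\alpha}\mathsf U^{1-p}\operatorname{div}(\chi_0y)$. Then
$$\int E\phi=-p\int\chi_0\,y\cdot\nabla\tilde\psi+O(T^2)\gtrsim\delta^2.$$
This proves (7.3).

**Step 3: any number of bubbles.** Fix distinct points $\xi_2,\dots,\xi_\nu\in\Omega$, and put
$$u=u^{(1)}+\sum_{j\ge2}W_{\tau,\xi_j}.$$
For fixed $u^{(1)}$, the interactions with the new bubbles vanish in $L^s$ as $\tau\to0$. So $\Gamma(u)\to\Gamma(u^{(1)})$. Choose $\tau$ so small that
$$\Gamma(u)\lesssim\kappa^{n-1},\qquad \max q_{ij}\le\kappa,\qquad \delta^{-\alpha-2}\tau^\alpha\le\kappa^{n-1}.$$
Here $\delta$ and $\kappa$ still refer to the first bubble. Then $0\le u\in\mathcal V(u_0,\nu,o(1))$.

Let $\sigma'=u_0+\sum W_j'$ attain the infimum in Theorem 2 up to an error $\kappa^{n-1}$. Then $\|\sum W_j'-\sum W_j\|\to0$. Test this against $U_i^p$ and use $0\le W_j'\lesssim U_j'$. For each $i$ we find $j$ with $\int U_i^pU_j'\gtrsim1$. By (2.4),
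$$\delta_j'\approx\delta_i,\qquad|\xi_j'-\xi_i|\lesssim\delta_i.\tag{7.4}$$
Different $i$ give different $j$, because the original interactions tend to zero. So we may relabel to have $j=i$.

The first bubble of $\sigma'$ therefore satisfies (7.2). Let $\phi$ be its test function from Step 2. The other bubbles of $\sigma'$ change $E$ by $O(\delta^{-2}\tau^\alpha)$ in $L^1$. Hence
$$\Gamma(\sigma')\ge c\,\zeta(\kappa^{n-1})-C\kappa^{n-1}.$$
The function $\Gamma$ is Lipschitz on bounded sets, and $\zeta(t)/t\to\infty$ as $t\to0$. Therefore
$$\|u-\sigma'\|\gtrsim\Gamma(\sigma')-\Gamma(u)\gtrsim\zeta(\kappa^{n-1})\gtrsim\zeta(\Gamma(u)).$$
The same lower bound holds for the infimum. Also $\Gamma(u)>0$, by Theorem 1.

**Step 4: the case $n=3$, $u_0=0$.** Fix a bump $0\le\phi\in C_c^\infty(\Omega)$ and distinct points $\xi_1,\dots,\xi_\nu$. Put
$$u=t\phi+\sum_jW_{\tau,\xi_j},\qquad t\to0.$$
Choose $\tau\le t^4$ so small that $\Gamma(u)\approx\Gamma(t\phi)\approx t$. By (7.4), the bubbles of any almost minimizing $\sigma'$ have scales comparable to $\tau$. Thus
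$$\|u-\sigma'\|\gtrsim\int(u-\sigma')\phi\ge t\int\phi^2-C\tau^{1/2}\gtrsim t .$$
This completes the proof. ∎
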